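# A short proof of the list-colouring bound for hypergraphs of girth five

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iliopoulos proved that $k$-uniform hypergraphs of girth at least five and maximum degree $\Delta$ can be efficiently coloured from lists of size $(1+o(1))(k-1)(\Delta/\ln\Delta)^{1/(k-1)}$. We give a short proof of this theorem, including its algorithmic statements, with the best known constant $(k-1)^{1/(k-1)}$ in place of $k-1$. Each vertex–colour pair has a weight $w$ and a load $d$, and the main point is that a round of random colouring hardly increases $we^{d}$. The only tools are Chernoff's inequality and the local lemma.

## 1. Introduction

A colouring of a hypergraph is *proper* if no edge is monochromatic. A *cycle of length* $j\ge2$ consists of distinct vertices $v_1,\dots,v_j$ and distinct edges $f_1,\dots,f_j$ with $v_i,v_{i+1}\in f_i$, indices taken modulo $j$. A hypergraph has *girth at least five* if it has no cycle of length 2, 3 or 4. In particular, two of its edges share at most one vertex. A $k$-uniform cycle of length $j$ spans at most $j(k-1)$ vertices, so girth at least five as defined in [5] implies girth at least five in this sense.

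### Previous results

Kim [7] proved that graphs of girth at least five and maximum degree $\Delta$ have list chromatic number at most $(1+o(1))\Delta/\ln\Delta$. Johansson [6] obtained the same order of magnitude for triangle-free graphs, and Molloy [9] obtained the same constant. Frieze and Mubayi [4] proved that linear $k$-uniform hypergraphs, $k\ge3$, have chromatic number $O_k((\Delta/\ln\Delta)^{1/(k-1)})$.

Iliopoulos [5, Theorem 1.1] proved the following. For every $k\ge2$ and $\varepsilon>0$ and all large $\Delta$, a $k$-uniform hypergraph of girth at least five and maximum degree $\Delta$ has list chromatic number at most
$$(1+\varepsilon)(k-1)(\Delta/\ln\Delta)^{1/(k-1)}.$$
The colouring can be found in expected polynomial time, and in deterministic polynomial time if $\Delta$ is constant.

In 2026, Dhawan, Methuku and Vo [3] and, independently, Yu and Zhang [12] improved the leading constant from $k-1$ to $(k-1)^{1/(k-1)}$. The first paper also gives a randomized polynomial-time algorithm. The second has relative error $O_k(\ln\ln\Delta/\ln\Delta)$ and covers DP-colouring. We prove the bound with this constant and this error term.

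**Theorem 1.** *Fix $k\ge2$, put $r=k-1$, and let $\Delta$ be sufficiently large in terms of $k$. Let $H$ be a $k$-uniform hypergraph with $n$ vertices, maximum degree $\Delta$ and girth at least five. Suppose that every vertex $v$ has a list $L(v)$ of*
$$q=\left\lceil\Big(1+\frac3{\ln\Delta}\Big)\Big(\frac{r\Delta}{\ln\Delta-20r\ln\ln\Delta}\Big)^{1/r}\right\rceil$$
*colours. Then $H$ has a proper colouring from these lists. One can be found in expected time polynomial in $n$ and, if $\Delta$ is constant, in deterministic time polynomial in $n$.*

Since $q=(1+o(1))\,r^{1/r}(\Delta/\ln\Delta)^{1/r}$ and $r^{1/r}\le r$, this contains Iliopoulos's theorem in full.

### What is new

The contribution is the proof. Like the earlier proofs, it colours the hypergraph in rounds. Partly coloured edges then act as constraints of $k-1$ different sizes. The proofs in [3, 5, 12] maintain a degree bound for each size and follow these bounds, together with the list size, through the process.

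The simplest earlier proof known to us is that of [12]. It expresses the degree bounds through the Taylor coefficients of a polynomial and three recursively defined parameters. It keeps the lists equal by extra coin flips and trimming, and it controls them by Talagrand's inequality.

We give a coloured vertex weight 1 on its colour. A single sum of products of weights, the *load* $d$, then accounts for constraints of all sizes. If a colour is lost at a vertex with probability about $h$, we compensate by multiplying its weight $w$ by about $e^h$ when it survives. In the same round its load falls by at least about $h$. Hence $we^d$ hardly increases, whatever the sizes of the constraints are.

As a result there are no separate degree bounds, no coupled recurrences, no equalizing coins and no regularization. Both quantities that need concentration are handled as sums of independent variables.

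### Ideas taken from elsewhere

Reweighting colours so as to preserve expectations is due to Johansson [6]; see [10, Chapter 13]. Frieze and Mubayi [4] used it for hypergraphs, with colours activated independently as they are here. Normalized sums over the constraint sizes appear in [3, 12]. The potential $we^d$ was suggested by the weight process of Martinsson and Steiner [8], and a similar expression occurs in the second-moment bounds for fractional colouring in [1, 2]. Lemma 2 and the final application of the local lemma are standard.

## 2. Tools

Throughout, $\Delta$ is large in terms of $k$, so that in particular $q\le\Delta$. Put
$$\ell=\lceil\ln\Delta\rceil,\qquad \alpha=\ell^{-3},\qquad \rho=1-\ell^{-4},\qquad \delta=\ell^{-7},\qquad \eta=\ell^{-17}.$$
Here $\alpha$ is the rate at which colours are tried, $\rho$ is the factor by which loads shrink in a round, $\delta$ is the error allowed in a round, and $\eta$ bounds the weights.

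**Chernoff's inequality.** If $X$ is a sum of independent variables with values in $[0,b]$, and $\mathbb EX\le M$, then $\Pr(|X-\mathbb EX|>t)\le2\exp(-t^2/(3bM))$ for $0<t\le M$. We use only the case $b=2\eta$, $M=\ell$, $t=\delta$, which reads
$$\Pr(|X-\mathbb EX|>\delta)\le2e^{-\ell^2/6}.\tag{1}$$

**The local lemma** (Moser and Tardos [11, Theorems 1.2 and 1.4]). Consider $N$ bad events, each determined by some of finitely many independent random variables. Suppose that, for each bad event $B$, the bad events sharing a variable with $B$, including $B$ itself, have total probability at most $1/8$. Then some outcome avoids all bad events. Repeatedly resampling the variables of a bad event that occurs finds such an outcome after at most $N$ resamplings in expectation. If each event involves $O(1)$ variables, each taking $O(1)$ values, and shares variables with $O(1)$ other events, then such an outcome can be found in deterministic polynomial time.

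To obtain this form from [11], discard events of probability zero and put $x(B)=2\Pr(B)$. Then $x(B)\prod_C(1-x(C))\ge\frac32\Pr(B)$, where $C$ runs over the events sharing a variable with $B$. The conditional probabilities needed by the deterministic algorithm can be computed by enumeration.

Two distinct vertices are *neighbours* if they lie in a common edge. Distances refer to this relation.

**Lemma 2.** *Fix a vertex $v$. For each neighbour $u$ of $v$, let $R_u$ consist of $u$ and the vertices of all edges that contain $u$ but not $v$. Then the sets $R_u$ are pairwise disjoint.*

*Proof.* If $R_u$ meets $R_{u'}$ for some $u\ne u'$, then $u$ and $u'$ are joined by a path of one or two edges avoiding $v$. They are also joined either by one edge containing $v$ or by a two-edge path through $v$. The two paths form a cycle of length 2, 3 or 4. ∎

## 3. One round

A *state* consists of a partial colouring from the lists and weights $w(v,c)\ge0$, with $w(v,c)=0$ for $c\notin L(v)$. A pair $(v,c)$ is *live* if $v$ is uncoloured and $w(v,c)>0$. We require two things.

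* A coloured vertex has weight 1 on its colour and weight 0 on all other colours.
* No fully coloured edge is monochromatic. If $(v,c)$ is live, then no edge $f\ni v$ has all of $f-v$ coloured $c$.

Define the *mass* of a vertex and the *load* of a pair by
$$m(v)=\sum_c w(v,c),\qquad d(v,c)=\sum_{f\ni v}y_f(v,c),\qquad\text{where}\quad y_f(v,c)=\prod_{u\in f-v}w(u,c).$$
The requirements on a state imply:
$$\text{if $(v,c)$ is live and $y_f(v,c)>0$, then $f-v$ contains an uncoloured vertex.}\tag{2}$$

**Lemma 3.** *Suppose that the uncoloured vertices and live pairs of a state satisfy*
$$1+2/\ell\le m(v)\le2,\qquad d(v,c)\le\ell,\qquad w(v,c)\le\eta.\tag{3}$$
*Then there is a new state whose uncoloured vertices and live pairs are among the old ones and satisfy*
$$|m'-m|\le2\delta,\qquad d'\le\rho d+\delta,\qquad w'e^{d'}\le e^{2\delta}\,we^{d}.\tag{4}$$
*Here primes refer to the new state.*

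*Proof.* **The random round.** *Mark* each live pair $(v,c)$ independently with probability $\alpha w(v,c)$. Also regard $(v,c)$ as marked if $v$ already has colour $c$. No other pair is marked.

An edge $f\ni v$ *blocks* a live pair $(v,c)$ if $(u,c)$ is marked for every $u\in f-v$. Let $z_f(v,c)$ be the probability of this event. By (2) and (3),
$$z_f(v,c)\le\alpha y_f(v,c)\le\eta.$$
Put
$$h(v,c)=\sum_{f\ni v}z_f(v,c),\qquad s(v,c)=\prod_{f\ni v}\big(1-z_f(v,c)\big).$$
The edges through $v$ meet only in $v$, so $s(v,c)$ is the probability that $(v,c)$ is not blocked. We have $h\le\alpha d\le\ell^{-2}$. Since $-\ln(1-z)\le(1+\eta)z$ for $0\le z\le\eta$, it follows that
$$s\ge1-h\ge1-\ell^{-2}\qquad\text{and}\qquad 1/s\le e^{h+\delta}.\tag{5}$$

For each uncoloured $v$ define
$$\tilde w(v,c)=\begin{cases}w(v,c)/s(v,c)&\text{if $(v,c)$ is live and not blocked,}\\0&\text{otherwise.}\end{cases}$$
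Thus $0\le\tilde w(v,c)\le2\eta$ and $\mathbb E\tilde w(v,c)=w(v,c)$.

An uncoloured vertex $v$ *accepts* $c$ if $(v,c)$ is marked and not blocked. If $v$ accepts some colour, give it the first such colour in its list. Otherwise leave it uncoloured, with weights $w'(v,c)=\tilde w(v,c)$.

The result is a state. Indeed, suppose that $(v,c)$ was live and that all of $f-v$ now has colour $c$, for some edge $f\ni v$. Then $f$ blocks $(v,c)$, so $v$ does not receive $c$ and $(v,c)$ is no longer live.

We shall avoid the following bad events, defined for the uncoloured vertices and live pairs of the old state.

* $A_v$: $\ \big|\sum_c\tilde w(v,c)-m(v)\big|>\delta$.
* $B_{v,c}$: the pair $(v,c)$ remains live, and $d'(v,c)>\rho\,d(v,c)-h(v,c)+\delta$.

**Masses.** The variable $\tilde w(v,c)$ depends only on marks of colour $c$. Hence the terms of $\sum_c\tilde w(v,c)$ are independent, and (1) gives $\Pr(A_v)\le2e^{-\ell^2/6}$.

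**Loads.** Fix a live pair $(v,c)$, and let $S$ be the set of colours marked at $v$. A union bound over sets of $\ell^2$ colours gives
$$\Pr(|S|\ge\ell^2)\le(\alpha m(v))^{\ell^2}\le e^{-\ell^2}.$$
If $c\in S$, then either $(v,c)$ is blocked or $v$ gets coloured, so $B_{v,c}$ does not occur. We therefore condition on a value of $S$ with $c\notin S$ and $|S|<\ell^2$. The marks at the other vertices remain independent, with unchanged probabilities.

For each neighbour $u$ of $v$, let $a_u$ be the indicator that $(u,c)$ is marked. Let $b_u=\tilde w(u,c)$ if $u$ was uncoloured and accepts no colour outside $S$, and let $b_u=0$ otherwise. Then
$$w'(u,c)\le a_u+b_u\qquad\text{and}\qquad a_ub_u=0.\tag{6}$$
For the inequality, $w'(u,c)\le a_u$ if $u$ is coloured in the new state, and $w'(u,c)=b_u$ if it is not. For the equality, a marked live pair $(u,c)$ is either blocked or accepted, and both cases give $b_u=0$.

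An edge through $v$ cannot block a colour outside $S$ at $u$. So $(a_u,b_u)$ is determined by the marks in $R_u$. By Lemma 2, *the pairs $(a_u,b_u)$ are independent.*

We claim that every neighbour $u$ that is uncoloured in the old state satisfies
$$\mathbb E(a_u+b_u)\le\rho\,w(u,c).\tag{7}$$
We may assume that $w(u,c)>0$. Let $f$ be the edge containing $u$ and $v$. Under our conditioning, a live pair $(u,c')$ with $c'\notin S$ is unblocked with probability $s(u,c')/(1-z_f(u,c'))$. It follows that $\mathbb E\tilde w(u,c)\le w(u,c)/(1-\eta)$. It also follows, using (5), that $u$ accepts each $c'\notin S$ with probability at least $(1-\ell^{-2})\alpha w(u,c')$. The colours outside $S\cup\{c\}$ have total weight at least $1+2/\ell-\ell^2\eta$ at $u$. Different colours are independent, so
$$\begin{aligned}\frac{\mathbb Eb_u}{w(u,c)}&\le\frac1{1-\eta}\exp\Big(-\alpha(1-\ell^{-2})(1+2/\ell-\ell^2\eta)\Big)\\&=1-\alpha-2\ell^{-4}+O(\ell^{-5})\ \le\ \rho-\alpha.\end{aligned}$$
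Adding $\mathbb Ea_u=\alpha w(u,c)$ proves (7).

Now, for each edge $f\ni v$, put
$$Y_f=\prod_{u\in f-v}(a_u+b_u)-\prod_{u\in f-v}a_u.$$
The second product is the indicator that $f$ blocks $(v,c)$. It vanishes if $(v,c)$ remains live, and in that case (6) gives $d'(v,c)\le\sum_fY_f$. Its expectation, however, is $z_f(v,c)$. By independence, (2) and (7), the first product has expectation at most $\rho\,y_f(v,c)$, since a previously coloured $u$ contributes the factor $w(u,c)$. Therefore
$$\mathbb E\sum_{f\ni v}Y_f\le\rho\,d(v,c)-h(v,c)\le\ell.$$

The variables $Y_f$ are independent, and they lie in $[0,2\eta]$. Indeed, if $a_u=1$ for all $u\in f-v$, then $Y_f=0$ by (6). Otherwise $Y_f$ is a product of numbers in $[0,1]$, one of which is at most $2\eta$. So (1) bounds the conditional probability of $B_{v,c}$ by $2e^{-\ell^2/6}$. Removing the conditioning, we get
$$\Pr(B_{v,c})\le e^{-\ell^2}+2e^{-\ell^2/6}\le3e^{-\ell^2/6}.$$

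**Choosing the outcome.** The events $A_v$ and $B_{v,c}$ are determined by the marks within distance two of $v$. Each therefore shares variables with at most $(\Delta+1)(k\Delta)^4$ bad events. Since $\ell\ge\ln\Delta$, the total probability of these events is less than $1/8$. The local lemma gives an outcome with no bad event.

In this outcome, $|m'-m|\le\delta$ at each vertex that remains uncoloured. By (5), each pair that remains live satisfies
$$w'\le we^{h+\delta}\qquad\text{and}\qquad d'\le\rho d-h+\delta.$$
The terms $h$ cancel in $w'e^{d'}$, and (4) follows.

Finally, to keep the numbers short for the algorithm, round every new weight down to a multiple of $\Delta^{-2}$. The result is still a state. No weight or load increases, and each mass falls by at most $1/\Delta\le\delta$. So (4) still holds. ∎

## 4. Proof of Theorem 1

**The start.** Leave all vertices uncoloured, and give each pair $(v,c)$ with $c\in L(v)$ the weight $p=(1+3/\ell)/q$. Put $\mu=\frac1r\ln\Delta-20\ln\ln\Delta$. The choice of $q$ gives $p\le(\mu/\Delta)^{1/r}$. Hence every load is at most $\Delta p^r\le\mu$, and
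$$pe^\mu\le\mu^{1/r}(\ln\Delta)^{-20}\le(\ln\Delta)^{-19}.$$
In particular, all vertices and live pairs satisfy
$$m=1+3/\ell,\qquad d\le\ell-1,\qquad we^d\le\eta/e.\tag{8}$$

**The rounds.** Apply Lemma 3 a total of $T=\ell^5$ times. By (4) and induction, after $i\le T$ rounds the uncoloured vertices and live pairs satisfy
$$|m-1-3/\ell|\le2i\delta,\qquad d\le\rho^i(\ell-1)+i\delta,\qquad we^d\le\eta\,e^{2i\delta-1}.$$
Since $2T\delta=2\ell^{-2}\le1/\ell$, these bounds imply (3), so every application is justified. At the end, all masses are at least 1 and every live pair has
$$d(v,c)\le\ell e^{-\ell}+\ell^{-2}\le\frac1{8k}.$$

**The finish.** Let each uncoloured vertex $v$ independently choose a colour, taking $c$ with probability $w(v,c)/m(v)$. Every vertex $u$, whether previously coloured or not, now has colour $c$ with probability at most $w(u,c)$. So, for each previously uncoloured $v$,
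$$\sum_{f\ni v}\Pr(f\text{ is monochromatic})\le\sum_c\frac{w(v,c)}{m(v)}\,d(v,c)\le\frac1{8k}.$$
Take as bad events "$f$ is monochromatic", for the edges $f$ containing a previously uncoloured vertex. Each involves at most $k$ variables, so the local lemma applies. The other edges are already properly coloured, and we obtain a proper colouring of $H$.

**Running time.** Two edges share at most one vertex, so $q\le\Delta<n$. We have applied the local lemma $\ell^5+1$ times, each time with $O(n\Delta)$ variables and events. At the start of each application, the weights are rationals with $O(\log\Delta)$ bits. Thus the variables can be sampled in expected polynomial time, and the bad events can be tested in polynomial time by exact rational arithmetic. The total expected time is polynomial in $n$.

If $\Delta$ is constant, each event involves $O(1)$ variables with $O(1)$ values and shares variables with $O(1)$ other events. The deterministic version of the local lemma then applies every time. ∎

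## 5. Two remarks on generality

Neither remark is needed for Theorem 1.

**Unequal weights and edge sizes.** Uniformity of $H$ and equality of the initial weights were used only to check (8). The proof therefore shows the following, for $\Delta$ large in terms of $k$.

> Let $H$ have girth at least five and edges of sizes between 2 and $k$, and let all degrees and list sizes be at most $\Delta$. If some weights on the lists satisfy (8), then $H$ has a proper colouring from the lists.

**DP-colouring.** In this setting each edge $f$ carries a family of pairwise disjoint forbidden assignments $\{(u,c_u):u\in f\}$, which replace the monochromatic ones. The statement above still holds, with two changes of notation in the proof.

1. In the definitions of a state, of $y_f(v,c)$ and of blocking, use the forbidden assignment on $f$ that contains $(v,c)$. Ignore $f$ if there is none.
2. In the load estimate, at a vertex $u\in f-v$, replace $c$ by $c_u$. Replace $S$ by the set of colours of $u$ that share a forbidden assignment on $f$ with a marked pair at $v$. This set has at most $|S|$ elements and does not contain $c_u$.

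Independence between colours was used only at one vertex at a time. It persists, because the marking and blocking of different colours at one vertex still depend on disjoint sets of marks.

## References

1. Allen, Dhawan and Noel, *Sharp bounds for the fractional chromatic number of high-girth $d$-degenerate graphs*, arXiv:2607.26271 (2026).
2. Dhawan, Li, Methuku, Vo and Yuan, *Random independent sets in uncrowded hypergraphs*, arXiv:2610.08707 (2026).
3. Dhawan, Methuku and Vo, *List coloring uncrowded hypergraphs at the shattering threshold*, arXiv:2606.18048 (2026).
4. Frieze and Mubayi, *Coloring simple hypergraphs*, J. Combin. Theory Ser. B 103 (2013), 767–794.
5. Iliopoulos, *Improved bounds for coloring locally sparse hypergraphs*, APPROX/RANDOM 2021; arXiv:2004.02066.
6. Johansson, *Asymptotic choice number for triangle free graphs*, manuscript (1996).
7. Kim, *On Brooks' theorem for sparse graphs*, Combin. Probab. Comput. 4 (1995), 97–132.
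8. Martinsson and Steiner, *Random independent sets in triangle-free graphs*, Forum Math. Sigma (2025).
9. Molloy, *The list chromatic number of graphs with small clique number*, J. Combin. Theory Ser. B 134 (2019), 264–284.
10. Molloy and Reed, *Graph Colouring and the Probabilistic Method*, Springer, 2002.
11. Moser and Tardos, *A constructive proof of the general Lovász local lemma*, J. ACM 57 (2010), Article 11.
12. Yu and Zhang, *A polynomial criterion for DP-coloring of uncrowded hypergraphs*, arXiv:2607.05256 (2026).
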